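\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}
\newcommand{\g}{\mathfrak g}\newcommand{\gk}{\mathfrak k}
\newcommand{\p}{\mathfrak p}\newcommand{\h}{\mathfrak h}
\newcommand{\n}{\mathfrak n}\newcommand{\s}{\mathfrak s}
\newcommand{\q}{\mathfrak q}
\newcommand{\sG}{\mathsf G}\newcommand{\sH}{\mathsf H}
\newcommand{\wG}{\widehat{\mathsf G}}\newcommand{\wT}{\widehat{\mathsf T}}
\newcommand{\cB}{\mathcal B}\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}\newcommand{\cH}{\mathcal H}
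\newcommand{\SL}{{\rm SL}}\newcommand{\GL}{{\rm GL}}\newcommand{\SU}{{\rm SU}}
\newcommand{\Ad}{{\rm Ad}}\newcommand{\ad}{{\rm ad}}\newcommand{\Hom}{{\rm Hom}}

\begin{document}
\title[Arthur packets and cohomology]{Arthur packets, tempered companions and
cohomology for real reductive groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nair and Prasad classified the $A$-parameters of a real reductive group that
have the infinitesimal character of a finite-dimensional representation, and
showed that the total cohomology of the corresponding packets does not depend
on the packet. We remove the hypothesis on the infinitesimal character.
The $A$-parameters with a given tempered companion are the orbits of a real
group on a real vector space. Each member of the companion's packet occurs in
the character formula of exactly one member of the Arthur packet, with
coefficient $\pm1$. We compute the Dirac cohomology of every irreducible
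representation from the tempered terms of its character formula, and deduce
that every Arthur packet has the same Dirac cohomology as its tempered
companion. We also give a necessary and sufficient condition for a morphism of
$L$-groups to preserve cohomological $A$-parameters.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\sG$ be a connected reductive group over $\R$ and $G=\sG(\R)$. Fix a
maximal compact subgroup $K$, with Cartan involution $\theta$ and complexified
Cartan decomposition $\g=\gk+\p$. An $A$-parameter
$\psi:W_\R\times\SL_2(\C)\to{}^L\sG$ is called {\it cohomological} if it has
the infinitesimal character of a finite-dimensional algebraic representation.
Nair and Prasad \cite{NP} prove three main results on these parameters. They
are classified, up to quadratic twists, by self-associate Levi subgroups of
$\wG$ (Theorem 5 there). They are preserved by the morphisms of $L$-groups
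that preserve regular unipotent elements (Theorem 1). Finally, the dimension of
$(\g,K)$-cohomology, added over an Adams--Johnson packet, is the same for all
packets (Theorem 4).

In this paper we extend the first and third results to all $A$-parameters,
and find the exact hypothesis for the second. Our packets $\Pi_\psi(G)$ are
those of Adams, Barbasch and Vogan \cite{ABV}. For cohomological $\psi$ they
are the Adams--Johnson packets, by Arancibia \cite{Ar}. Adams, Ionov,
Mason-Brown and Vogan \cite{AIMV} have recently proved that they are always
unitary, by a reduction to unipotent parameters. The proofs of the five theorems
below use neither fact, and involve no case-by-case analysis. They rest on the
following notion from \cite{NP}.

\begin{defn}
Let $\sigma_1:W_\R\to\SU(2)$ send $z\in\C^\times$ to
${\rm diag}(z/|z|,\bar z/|z|)$ and $j$ to
$\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. The
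{\it tempered companion} of $\psi$ is the tempered $L$-parameter
$T(\psi):w\mapsto\psi(w,\sigma_1(w))$.
\end{defn}

Given a tempered parameter $\phi$, choose a compact real form of ${}^L\sG$
(in its Galois form) containing the image of $\phi$, and let $c$ be its
conjugation. Put
\[
L=Z_{\wG}(\phi(\C^\times)),\qquad
V=\{X\in\hat\g:\ \Ad\phi(z)X=(z/\bar z)X\ \text{ for }z\in\C^\times\}.
\]
The antiholomorphic map $\kappa=\Ad\phi(j)\circ c$ is an involution of both
$L$ and $V$. Write $L_\R$ and $V_\R$ for its fixed points.

\begin{thm}\label{structure}
The conjugacy classes of $A$-parameters whose tempered companion is conjugate
to $\phi$ are in natural bijection with the orbits of $L_\R$ on $V_\R$.
\end{thm}

For cohomological $\phi$ the group $L$ is a torus, and one recovers the Levi
subgroups of \cite[Theorem 5]{NP}; see Remark \ref{levi}.

We turn to packets. Each $\pi\in\Pi_\psi(G)$ comes with a nonzero
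representation $\tau_\psi(\pi)$ of the component group $A_\psi$ of the
centralizer of $\psi$. Each $\delta$ in the tempered packet $\Pi_{T(\psi)}(G)$
comes with a character of $A_{T(\psi)}$, whose pullback to $A_\psi$ we call
$\chi_\delta$. An irreducible character is a unique integral combination of
the standard characters of the Langlands classification. We write
$M(\delta,\pi)$ for the coefficient in $\pi$ of the standard representation
with Langlands quotient $\delta$. For tempered $\delta$ this standard
representation is $\delta$ itself.

\begin{thm}\label{partition}
For every $A$-parameter $\psi$ there is a map
$p_\psi:\Pi_{T(\psi)}(G)\to\Pi_\psi(G)$ such that, for all
$\pi\in\Pi_\psi(G)$ and all irreducible tempered $\delta$,
\[
M(\delta,\pi)=\begin{cases}\pm1&\text{if }\delta\in\Pi_{T(\psi)}(G)
\text{ and }p_\psi(\delta)=\pi,\\ 0&\text{otherwise.}\end{cases}
\]
Moreover $\tau_\psi(p_\psi(\delta))=\epsilon_\psi\chi_\delta$, where
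$\epsilon_\psi$ is the quadratic character of $A_\psi$ given by \eqref{sign}.
\end{thm}

Since $M(\pi,\pi)=1$, we obtain the following real analogue of a theorem of
M{\oe}glin. It answers the question in \cite[Remark 2]{NP}, asked there for
classical groups.

\begin{cor}
Every tempered member of $\Pi_\psi(G)$ has $L$-parameter $T(\psi)$.
\end{cor}

At singular or non-integral infinitesimal character there is no
$(\g,K)$-cohomology with finite-dimensional coefficients. Its natural
replacement is Vogan's Dirac cohomology $H_D$. For unitary representations,
$H_D$ determines $(\g,K)$-cohomology. For unitary representations of Hermitian
groups it is also, up to a twist, the $\p^-$-cohomology \cite{HPR} that enters
the coherent cohomology of Shimura varieties.

\begin{thm}\label{dirac}
For every irreducible $(\g,K)$-module $\pi$,
\[
H_D(\pi)\cong\bigoplus_{\delta\ {\rm tempered}}
H_D(\delta)^{\oplus|M(\delta,\pi)|}.
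\]
\end{thm}

The Dirac cohomology of tempered representations is known (see \cite{CHS}), and
the $M(\delta,\pi)$ are values of Kazhdan--Lusztig--Vogan polynomials up to sign.
So the right side is computable. Earlier computations treat particular
families, such as the modules $A_\q(\lambda)$ \cite{HKP} and various unipotent
representations \cite{BP}. The closest general result we know is that of Huang
and Xiao \cite{HX} for simple highest weight modules. The signed formula for the
Dirac index is classical. It does not imply Theorem \ref{dirac}, since
cancellation occurs in the index even for unitary $\pi$ \cite{DDY}.

Theorems \ref{partition} and \ref{dirac} combine to give our main result.

\begin{thm}\label{sum}
For every real reductive group $G$ and every $A$-parameter $\psi$,
\[
\bigoplus_{\pi\in\Pi_\psi(G)}\tau_\psi(\pi)\otimes H_D(\pi)\ \cong
\bigoplus_{\delta\in\Pi_{T(\psi)}(G)}\epsilon_\psi\chi_\delta\otimes H_D(\delta),
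\]
compatibly with the actions of $A_\psi$ and $K$. In particular,
$\bigoplus_\pi H_D(\pi)^{\oplus\dim\tau_\psi(\pi)}$ depends only on $T(\psi)$,
and $H_D(\pi)=0$ whenever $\dim\tau_\psi(\pi)>1$.
\end{thm}

For cohomological $\psi$, applying $\Hom_K(E,\cdot)$ gives back the
independence of the packet in \cite[Theorem 4]{NP}; see (D3) below.

\begin{remark}
Theorem \ref{sum} does not record cohomological degrees. For Hermitian groups one
expects the degree in $\p^-$-cohomology to be governed by the $\SL_2(\C)$ of
$\psi$, as it is for Adams--Johnson packets. We do not prove this.
\end{remark}

Finally, let $\xi:{}^L\sG_1\to{}^L\sG_2$ be a morphism of $L$-groups (in Weil
form), bounded on $W_\R$. Conjugate it so that $\xi(\wT_1)\subset\wT_2$ and
$\xi(z)=z^\mu\bar z^{\mu'}\cdot z$ for $z\in\C^\times$, with
$\mu,\mu'\in X_\star(\wT_2)\otimes\C$. Let $\check\rho_i$ be half the sum of
the positive coroots of $\wG_i$, and put $\lambda_0=\xi_\star\check\rho_1+\mu$.
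Let $\Lambda\subset X_\star(\wT_1)$ be the lattice fixed by the pinned
involution dual to the Cartan involution of $\sG_1$.

\begin{thm}\label{functor}
The morphism $\xi$ takes all cohomological $A$-parameters to cohomological
$A$-parameters if and only if
\begin{enumerate}
\item[(a)] $\lambda_0$ is the infinitesimal character of a finite-dimensional
algebraic representation of $\sG_2$, and
\item[(b)] $\langle\beta,\lambda_0\rangle\notin\langle\beta,\xi_\star\Lambda\rangle$
for each root $\beta$ of $\wG_2$ with $\langle\beta,\mu\rangle\ne0$.
\end{enumerate}
Suppose that $\wG_2$ has simple adjoint group and that $\xi$ is nontrivial on
a simple factor of $\wG_1$ of rank at least two. Then {\rm(a)} and {\rm(b)}
hold if and only if $\xi$ takes regular unipotent elements to regular unipotent
elements and $\mu$ is a central cocharacter of $\wG_2$.
\end{thm}

Thus \cite[Theorem 1]{NP} has a converse in higher rank. The converse fails in
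rank one (Example \ref{rankone}).

The paper is arranged as follows. Section \ref{prelim} states the results that
we quote, and Section \ref{param} proves Theorem \ref{structure}. Section
\ref{aux} computes a characteristic cycle, from which Theorem \ref{partition}
is deduced in Section \ref{packets}. Theorems \ref{dirac} and \ref{sum} are
proved in Section \ref{cohomology}, and Theorem \ref{functor} in Section
\ref{funct}. Section \ref{examples} gives examples.

\section{Notation and Preliminaries}\label{prelim}

We also write $K$ for its complexification. To a homomorphism
$\iota:\SL_2(\C)\to\wG$ we attach the image $(e,h,f)$ of the standard triple,
which may be zero.

\subsection*{Packets}
An $L$-parameter $\phi$ with $\phi(z)=z^\lambda\bar z^{\lambda'}$ is determined
by its {\it data} $(y,\lambda)$, where $y=\exp(\pi i\lambda)\phi(j)$. One has
$y^2=\exp(2\pi i\lambda)$ and $\lambda'=\Ad(y)\lambda$. Let $\hat H$ be the
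connected centralizer of $y^2$; its Lie algebra $\hat\h$ is the sum of the
integer eigenspaces of $\ad\lambda$. The involution $\vartheta=\Ad(y)$ splits
$\hat\h$ as $\hat\gk\oplus\hat\s$, and we put $\hat K=(\hat H^\vartheta)^0$.
Let $\hat P\subset\hat H$ be the parabolic subgroup defined by the nonnegative
eigenvalues of $\ad\lambda$, with nilradical $\hat\n$. Let $Y=\hat H/\hat P$,
with base point $x$.

We regard $G$ as a strong real form. As in \cite{ABV}, equivariant sheaves and
component groups refer to the algebraic universal cover of $\wG$. We need the
following from that book.

\begin{enumerate}
\item[(A1)] (Chapter 6.) The classes of $L$-parameters with a given
infinitesimal character are the $\wG$-orbits on a smooth variety. The connected
component containing $\phi$ is $\wG\times_{K'}Y$, for a group $K'$ with
identity component $\hat K$. A parameter with data $(y,\Ad(g)\lambda)$,
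$g\in\hat H$, corresponds to the point $gx$.
\item[(A2)] (Theorem 1.24, Chapters 10 and 12.) Irreducible representations
$\pi$ of strong real forms correspond to irreducible equivariant local systems
$\cL_\pi$ on orbits. These have rank one. Let $P(\pi)$ be the corresponding
simple perverse sheaf, and let a subscript $!$ denote extension by zero. The
coefficient of $P(\pi)$ in the class of $(\cL_\delta)_!$ is $\pm M(\delta,\pi)$.
It is zero if $\delta$ and $\pi$ belong to different strong real forms.
\item[(A3)] (Chapters 22 and 24.) For the $L$-parameter attached to $\psi$, the
element $e$ is a generic conormal vector at $x$. The normal Morse group at
$(x,e)$ is an exact functor from equivariant perverse sheaves to representations
of $A_\psi$. Its dimension is the multiplicity of the conormal bundle in the
characteristic cycle. By definition $\tau_\psi(\pi)$ is its value on $P(\pi)$,
and $\Pi_\psi$ consists of the $\pi$ with $\tau_\psi(\pi)\neq0$.
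\item[(A4)] (Theorem 25.8.) If $s$ has finite order and fixes $(x,e)$, its
alternating trace on the normal Morse group of an equivariant constructible
sheaf equals that for the restriction of the sheaf to the fixed locus of $s$.
\end{enumerate}

\subsection*{Dirac cohomology}
Fix an invariant form on $\g$, positive definite on the real points of $\p$ and
negative definite on those of $\gk$. Let $\Omega$ be the Casimir element, $C$
the Clifford algebra of $\p$, and $X_i$ an orthonormal basis of $\p$. For a
$(\g,K)$-module $W$, the element $D=\sum X_i\otimes X_i$ acts on $W\otimes C$
from the left, and
\[H_D(W)=\ker D/(\ker D\cap{\rm im}\,D).\]
This is a right $C$-module with a compatible action of $K$, and our isomorphisms
respect both structures. Tensoring over $C$ with a spin module gives the usual
Dirac cohomology. Using $C$ avoids covering groups when $K$ is disconnected.
See \cite{HP} for the following.

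\begin{enumerate}
\item[(D1)] $D^2+\Omega$ differs by a constant from the Casimir operator of the
diagonal copy of $\gk$, which is semisimple. So on modules where $\Omega$ is a
given scalar, $W\mapsto W^\circ:=\ker D^2$ is exact, and $H_D(W)$ is the
cohomology of $D$ on $W^\circ$.
\item[(D2)] (Vogan's conjecture.) If $W$ has an infinitesimal character and
$H_D(W)\ne0$, that character is represented by a $\theta$-fixed rational weight
of a fundamental Cartan subalgebra.
\item[(D3)] If $\pi$ is irreducible unitary, with the infinitesimal character
of a finite-dimensional algebraic representation $E$, then
$H^*(\g,K,\pi\otimes E^\vee)$ and $\Hom_K(E,H_D(\pi))$ are both isomorphic to
$\Hom_K(E,\pi\otimes\bigwedge\p)$.
\end{enumerate}

\subsection*{Localization}
Let $\cB$ be the flag variety of $\g$, let $\sH$ be the abstract Cartan torus,
and let $\lambda\in X^\star(\sH)\otimes\Q$ be dominant. Let $\cD_\lambda$ be the
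sheaf of twisted differential operators for the infinitesimal character
$\lambda$, normalized so that $\Gamma$ is exact. Write $D^b_K(\cD_\lambda)$ for
the equivariant derived category of complexes with coherent cohomology. Each
$K$-orbit $j_Q:Q\to\cB$ is affinely embedded. It determines an involution
$\theta_Q$ of $\sH$, by means of a $\theta$-stable maximal torus fixing a point
of $Q$. The letter $\gamma$ will denote an irreducible equivariant twisted
connection on $Q$.

\begin{enumerate}
\item[(L1)] $\Gamma$ takes a simple equivariant module to zero or to an
irreducible $(\g,K)$-module. Each irreducible module with infinitesimal
character $\lambda$ comes from exactly one simple module \cite{BB}.
\item[(L2)] The character of $\Gamma(j_{Q*}\gamma)$ is that of a representation
induced from a cuspidal parabolic subgroup $MAN$. The inducing representation is
a sum, possibly empty, of discrete series or limits of discrete series of $M$,
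twisted by the real character $\frac12(\lambda-\theta_Q\lambda)$ of $A$
(\cite{HMSW}, \cite[Chapter XI]{KV}). Hence it is a sum of tempered characters
if $\theta_Q\lambda=\lambda$. Otherwise, by induction in stages, it is a sum of
nontempered standard characters.
\item[(L3)] For a simple module $\cM$, the degrees $k$ in which a given
$\gamma$ occurs in $H^k(j_Q^!\cM)$ all have the same parity (\cite{LV}; for
non-integral $\lambda$ see \cite[Chapters 16--17]{ABV} and \cite{DV}).
\end{enumerate}

\section{$A$-parameters}\label{param}

The argument is a graded version of the Kostant--Sekiguchi correspondence
\cite{Se}. For unipotent parameters, compare \cite[Chapter 27]{ABV}.

\begin{proof}[Proof of Theorem \ref{structure}]
For $n\in\Z$ let $\hat\g_n$ be the subspace on which $\phi(z)$ acts by
$(z/\bar z)^n$, so that $V=\hat\g_1$. Put $J=\Ad\phi(j)$. The maps $J$ and $c$
commute, and both take $\hat\g_n$ to $\hat\g_{-n}$. Also $J^2=\Ad\phi(-1)$ is
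trivial on $L$ and on each $\hat\g_n$. Call $\iota:\SL_2(\C)\to\wG$
{\it graded} if $e\in\hat\g_1$ and $f\in\hat\g_{-1}$. For graded $\iota$, any
two of the conditions
\[
{\rm(a)}\ Je=-f,\qquad{\rm(r)}\ \kappa e=e,\ \kappa f=f,\qquad{\rm(u)}\ ce=-f
\]
imply the third. Condition (u) says that $\iota(\SU(2))$ lies in the compact
form $\wG_c$.

To be graded and satisfy (a) means that $\iota$ intertwines $\Ad\sigma_1(w)$
with $\Ad\phi(w)$ for all $w\in W_\R$. The formula
$\psi(w,g)=\phi(w)\iota(\sigma_1(w)^{-1}g)$ identifies these $\iota$ with the
$A$-parameters satisfying $T(\psi)=\phi$. Here $\psi(W_\R)$ is bounded because
it lies in $\phi(W_\R)\iota(\SU(2))$. So the classes to be described are the
graded $\iota$ satisfying (a), modulo the centralizer $Z(\phi)$.

On the other hand, $\bigoplus\hat\g_n$ is the centralizer of
$\phi(\R^\times)$, so its $\kappa$-fixed points form a real graded reductive
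Lie algebra. By the graded Jacobson--Morozov theorem \cite{Vi}, whose proof is
valid over $\R$, every $e\in V_\R$ belongs to a real graded triple, unique up to
the centralizer of $e$ in $L_\R$. So $V_\R/L_\R$ is the set of graded $\iota$
satisfying (r), modulo $L_\R$.

We claim that both sets are in bijection with the graded $\iota$ satisfying all
three conditions, modulo $Z(\phi)\cap\wG_c=L_\R\cap\wG_c$. Let $\Sigma$ be the
group of automorphisms generated by $\Ad\phi(\C^\times)$ together with $J$ in
case (a), or with $\kappa$ in case (r). Then $\wG^\Sigma$ is $Z(\phi)$ or $L_\R$,
respectively. The group $\Sigma$ commutes with $c$ and normalizes
$\iota(\SU(2))$. Hence $\Sigma\cdot\iota(\SU(2))$ has a bounded orbit on the
symmetric space $\wG/\wG_c$. By Cartan's theorem it fixes a point
$\exp(X)\wG_c$ with $cX=-X$. Uniqueness of the polar decomposition shows that
$\Sigma$ fixes $X$. Conjugating $\iota$ by $\exp(-X)\in\wG^\Sigma$ achieves (u).

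Suppose next that $g\in\wG^\Sigma$ carries $\iota$ to $\iota'$, and that both
satisfy (u). Write $g=k\exp X$ in polar form; both factors are $\Sigma$-fixed.
Since $c(g)$ also carries $\iota$ to $\iota'$, the element
$c(g)^{-1}g=\exp2X$ centralizes $\iota$. As $\ad X$ is diagonalizable with real
eigenvalues, so does $\exp X$. Thus $k$ carries $\iota$ to $\iota'$, which
proves the claim.
\end{proof}

\begin{remark}\label{levi}
Let $\phi$ be cohomological, with dominant infinitesimal character $\lambda$.
Then $L=\wT$, and $V$ is the sum of the simple root spaces with
$\langle\alpha,\lambda\rangle=1$. These are the simple roots orthogonal to the
highest weight of the coefficient system. The support of a vector in $V_\R$ is
an arbitrary $\kappa$-stable set of such roots, which is the self-associate Levi
subgroup of \cite[Theorem 5]{NP}. Orbits with the same support differ by signs,
and these give the quadratic twists that do not change $\phi$.
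\end{remark}

\section{Some auxiliary results}\label{aux}

Part (2) below is \cite[Proposition 22.9]{ABV}. Part (3) is in the spirit of
the good Lagrangians of \cite{SKKO}.

\begin{prop}\label{multone}
Let $\hat H$ be any connected reductive group with an involution $\vartheta$.
Let $(e,h,f)$ be a triple with $h\in\hat\gk$ and $e,f\in\hat\s$. Let $a$ be a
semisimple element commuting with the triple. Assume that $a+\vartheta a$ is
central, and that $\lambda=a+h/2$ has integer eigenvalues on $\hat\h$. Define
$\hat P,Y,x$ from $\lambda$, and put $S=\hat Kx$.
\begin{enumerate}
\item The points of $Y$ whose parabolic is opposite to its image under
$\vartheta$ form the unique open $\hat K$-orbit $O$. Its complement is a
divisor or is empty, and $x_t=\exp(tf)x$ lies in $O$ for $t\ne0$.
\item The vector $e$ lies in the conormal space $N=\hat\n\cap\hat\s$ to $S$ at
$x$, and $(x,e)$ has an open orbit in $T^*_SY$.
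\item For a rank one local system $\cL$ on $O$, the sheaf $\cL_![\dim Y]$ is
perverse, and $T_S^*Y$ has multiplicity one in its characteristic cycle.
\end{enumerate}
\end{prop}

\begin{proof}
A calculation in $\mathfrak{sl}_2$ gives, for $t\neq0$,
\begin{equation}\label{curve}
\lambda_t:=a+\tfrac12(t^{-1}e+tf)=\Ad(\exp tf)\bigl(\lambda+\tfrac1{2t}e\bigr)
=\Ad\bigl(\exp(tf)\exp(-\tfrac1{2t}e)\bigr)\lambda.
\end{equation}
We may now take $\hat H$ adjoint, so that $\vartheta a=-a$. Let $B$ be the
Killing form.

(1) The element $\lambda_t$ defines the parabolic of $x_t$ and satisfies
$\vartheta\lambda_t=-\lambda_t$. So $x_t\in O$. The conormal space to the orbit
of any point of $O$ is zero. As $Y$ is irreducible, $O$ is a single open orbit.

The form $B(\lambda,\cdot)=\sum_\alpha\alpha(\lambda)\alpha$ is the highest
weight of an irreducible representation $R$ of $\hat H$, in which $\hat P$ is
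the stabilizer of a line $\C v$. By \eqref{curve}, $\vartheta\lambda$ is
conjugate to $-\lambda$. So $R$ has a nondegenerate bilinear form with
$b(gu,\vartheta(g)u')=b(u,u')$. The function $F(g)=b(gv,gv)$ is left invariant
under $\hat K$, and transforms on the right by the character of $\hat P$ with
differential $2B(\lambda,\cdot)$. Extremal vectors in dual representations pair
nontrivially exactly when the parabolics stabilizing their lines are opposite.
Hence $O$ is the locus $F\neq0$.

(2) Decompose $\hat\h$ by the eigenvalues $(l,m)$ of $(a,h/2)$. Both $m+l$ and
$m-l$ are integers. The space $\hat\p\cap\vartheta\hat\p$ is given by
$m\ge|l|$, and $\hat\n\cap\vartheta\hat\n$ by $m\ge|l|+1$. By
$\mathfrak{sl}_2$-theory, $\ad e$ maps the first onto the second. It
anticommutes with $\vartheta$, so $[\hat\gk\cap\hat\p,e]=N$.

(3) The inclusion of $O$ is affine, which gives perversity. Characteristic
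cycles depend only on the Euler characteristics of stalks and are invariant
under duality. So we may replace our sheaf by the direct image of the
$\cD$-module $\mathcal O_O$.

Use the unipotent radical $U^-$ of the opposite parabolic as a chart at $x$, and
let $F_0=F|_{U^-}$. Let $\mathcal W\subset\mathbb A^1\times T^*U^-$ be the
closure of
\[\{(t,\ u,\ t\,d\log F_0(u)):\ t\ne0,\ F_0(u)\ne0\}.\]
Its scheme-theoretic fibre $\mathcal W_0$ at $t=0$ has pure dimension $\dim Y$.
By Ginsburg's theorem \cite[Theorem 3.2]{Gi}, the cycle of $\mathcal W_0$ is the
characteristic cycle in question.

First, $(x,e)\in\mathcal W_0$. Indeed, consider the derivative of $\log F$ at
$\exp tf$ along left translation by $X\in\hat\h$. It vanishes for
$X\in\hat\gk$. For $X\in\Ad(\exp tf)\hat\p$ it equals
$2B(\Ad(\exp tf)\lambda,X)$. These two subspaces span $\hat\h$, so by
\eqref{curve} the derivative is $2B(\lambda_t,X)$ for all $X$. Since
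$2t\lambda_t\to e$ as $t\to0$, the covector $t\,d\log F_0(\exp tf)$ tends to
$(x,e)$.

Second, for $X\in\hat\gk$ let $m_X$ be the function on $T^*Y$ given by pairing
with the vector field of $X$. Since $F$ is an invariant section of an
equivariant line bundle, $XF_0=c_XF_0$ with $c_X$ regular on $U^-$. Thus
$m_X=tc_X$ on $\mathcal W$, and $\mathcal W_0$ is a closed subscheme of the
scheme $\mathcal Z$ defined by all the $m_X$. The Zariski tangent space of
$\mathcal Z$ at $(x,e)$ is the symplectic orthogonal of the tangent space to the
$\hat K$-orbit. By (2) it has dimension $\dim Y$. So near $(x,e)$ the scheme
$\mathcal Z$ is smooth and equal to $T^*_SY$. Having the same dimension there,
$\mathcal W_0$ coincides with it, and the multiplicity is one.
\end{proof}

\section{Arthur packets}\label{packets}

\begin{proof}[Proof of Theorem \ref{partition}]
Let $\iota=\psi|_{\SL_2(\C)}$, write $\psi(z,1)=z^a\bar z^{a'}$, and put
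$y_0=\exp(\pi ia)\psi(j,1)$. The $L$-parameter attached to $\psi$ has data
\[y=y_0\,\iota({\rm diag}(i,-i)),\qquad\lambda=a+h/2.\]
Thus $h\in\hat\gk$, $e,f\in\hat\s$ and $\vartheta a=a'$. As $\psi(W_\R)$ is
bounded, $a+a'$ has purely imaginary eigenvalues. On $\hat\h$ its eigenvalues
are also integers, since $a+a'=2\lambda-h-(a-a')$. So $a+a'$ is central in
$\hat\h$, and Proposition \ref{multone} applies. Taking $\iota$ trivial shows in
particular that every tempered parameter lies in the open orbit of its
connected component.

The parameter $T(\psi)$ has data
$\bigl(y_0\,\iota\left(\begin{smallmatrix}0&i\\i&0\end{smallmatrix}\right),\lambda\bigr)$.
Conjugation by the image under $\iota$ of
$\frac1{\sqrt2}\left(\begin{smallmatrix}1&1\\-1&1\end{smallmatrix}\right)$,
which commutes with the centralizer of $\psi$, turns this into
$(y,\ a-\frac12(e+f))=(y,\lambda_{-1})$. By \eqref{curve} and (A1), $T(\psi)$
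corresponds to the point $x_{-1}\in O$. So it is the only tempered parameter, up
to conjugacy, in the connected component of $\psi$.

If $\pi\in\Pi_\psi$, the support of $P(\pi)$ contains $x$, and hence lies in
this component. By (A2), $M(\delta,\pi)=0$ for tempered
$\delta\notin\Pi_{T(\psi)}$.

Now let $\delta\in\Pi_{T(\psi)}(G)$. By Proposition \ref{multone}, a shift of
$(\cL_\delta)_!$ is perverse. By (A2) it contains $P(\pi)$ exactly
$|M(\delta,\pi)|$ times as a composition factor. Applying the exact functor of
(A3) and Proposition \ref{multone}(3), we get
\[\sum_\pi|M(\delta,\pi)|\,\dim\tau_\psi(\pi)=1.\]
So there is exactly one $\pi\in\Pi_\psi$ with $M(\delta,\pi)\ne0$, and we call it
$p_\psi(\delta)$. It is a representation of $G$, the coefficient is $\pm1$, and
$\tau_\psi(\pi)$ is the normal Morse group of $(\cL_\delta)_!$. For the unshifted
sheaf this group lies in degree $\dim N$.

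It remains to compute the action of $A_\psi$. The sheaf $\cL_\delta$ is
equivariant for a finite cover of $\wG$. In that cover, every component of the
preimage of the centralizer of $\psi$ contains an element $s$ of finite order.
This element fixes $x$, $e$ and $x_{-1}$. The component $Y'$ of $Y^s$ through
$x$ is the variety attached in Proposition \ref{multone} to $(\hat H^s)^0$ and
the same $a,e,h,f$. Its conormal space is $N^s$.

The open orbit $O'$ of $Y'$ equals $O\cap Y'$. Indeed $O'$ is the orbit of
$x_{-1}\in O$, and opposite parabolic subalgebras have opposite $s$-fixed
subalgebras. So the restriction of $(\cL_\delta)_!$ to $Y'$ is the extension by
zero of a rank one local system on $O'$, on which $s$ acts by $\chi_\delta(s)$.
Now (A4) and Proposition \ref{multone}(3) for $Y'$ give
\[(-1)^{\dim N}\,\tau_\psi(\pi)(s)=(-1)^{\dim N^s}\chi_\delta(s).\]
Thus $\tau_\psi(\pi)=\epsilon_\psi\chi_\delta$, where
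\begin{equation}\label{sign}
\epsilon_\psi(s)=(-1)^{\dim N-\dim N^s}.
\end{equation}
The case of the trivial local system shows that $\epsilon_\psi$ is a character
of $A_\psi$.
\end{proof}

\section{Dirac cohomology}\label{cohomology}

Theorem \ref{dirac} is trivial for compact $G$, so assume $\p\ne0$. A
representation $\delta$ with $M(\delta,\pi)\neq0$ has the infinitesimal
character of $\pi$. By (D2), both sides of the theorem vanish unless this
character is rational and $\theta$-stable. Assume that it is, and represent it
by a dominant $\lambda\in X^\star(\sH)\otimes\Q$.

The plan is to extend $H_D$ to the derived category, show that it ignores the
orbits with $\theta_Q\lambda\ne\lambda$, and use purity on the remaining ones.
For exact sequences in Dirac cohomology compare \cite{PS}. An analogue of Lemma
\ref{vanish} for graded Hecke algebras is due to Chan \cite{Ch}.

\begin{lemma}\label{derived}
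There is an additive functor $\cH$ from $D^b_K(\cD_\lambda)$ to
$K$-equivariant $C$-modules which is invariant under shifts, takes
distinguished triangles to exact triangles, and satisfies
$\cH(\cM)=H_D(\Gamma\cM)$ for modules $\cM$.
\end{lemma}

\begin{proof}
Let $\omega$ be the value of $\Omega$ at $\lambda$, and let
$\mathcal A=U(\g)/(\Omega-\omega)$. Global sections give a triangulated functor
from $D^b_K(\cD_\lambda)$ to the equivariant derived category
$D^b(\mathcal A,K)$ of \cite{BL}.

The latter is the ordinary bounded derived category of
$(\mathcal A,K)$-modules, by the following argument of Bernstein and Lunts.
Filter $U(\g)$ by the degree in $\p$. The leading term of $\Omega$ is a nonzero
quadratic element $q\in S(\p)$, so
$\mathcal A\cong S(\p)/(q)\otimes U(\gk)$ is a free right $U(\gk)$-module. For
a representation $\sigma$ of $K$, the free equivariant complex on $\sigma$ is
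the standard complex $\mathcal A\otimes\bigwedge\gk\otimes\sigma$. By freeness
it is quasi-isomorphic to $P_\sigma=\mathcal A\otimes_{U(\gk)}\sigma$. Hence
$\Hom(P_\sigma,W[n])=\Hom_K(\sigma,H^nW)$ in $D^b(\mathcal A,K)$. The $P_\sigma$
are projective generators of the category of modules. By dimension shifting, the
two derived categories have the same Ext groups between modules, so they are
equivalent.

For a bounded complex $(W^i,d)$ of $(\mathcal A,K)$-modules, let $\cH(W)$ be
the cohomology of $\bigoplus_i(W^i)^\circ$ for the differential $d+(-1)^iD$. A
shift only changes the sign of this differential. By (D1), short exact sequences
of complexes give exact triangles. An acyclic bounded complex is an iterated
extension of cones of identity maps, on which $\cH$ vanishes. So $\cH$ descends
to the derived category.
\end{proof}

\begin{lemma}\label{vanish}
If $\theta_Q\lambda\ne\lambda$, then $W=\Gamma(j_{Q*}\gamma)$ has $H_D(W)=0$.
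\end{lemma}

\begin{proof}
Put $\nu=\lambda-\theta_Q\lambda$. The connection $\gamma$ is given by a
representation of the stabilizer in $K$ of a point of $Q$. The only constraint
imposed by $\lambda$ comes from its restriction to the image of that stabilizer
in $\sH$, whose Lie algebra is fixed by $\theta_Q$. Since $\nu$ vanishes there,
$\gamma$ deforms over $\C[\varepsilon]/(\varepsilon^2)$ to an equivariant
connection with twist $\lambda+\varepsilon\nu$. Applying the exact functors
$j_{Q*}$ and $\Gamma$ gives a $(\g,K)$-module $\widetilde W$, free over
$\C[\varepsilon]/(\varepsilon^2)$, with
$\widetilde W/\varepsilon\widetilde W=W$. The Casimir element acts on it by
$\omega+r\varepsilon$, where
\[r=2\langle\lambda,\nu\rangle=\langle\nu,\nu\rangle\ne0.\]

By (D1), $D^2=-r\varepsilon$ on the generalized kernel of $D^2$ in
$\widetilde W\otimes C$. Let $v\in W\otimes C$ satisfy $Dv=0$, and lift it to
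$\tilde v$ in this generalized kernel. Then $D\tilde v=\varepsilon\tilde u$ for
some $\tilde u$, and $\varepsilon D\tilde u=-r\varepsilon\tilde v$. So the image
$u$ of $\tilde u$ in $W\otimes C$ satisfies $Du=-rv$.
\end{proof}

Let $Z$ be the union of the orbits with $\theta_Q\lambda=\lambda$. Each Borel
subalgebra lies in a unique parabolic subalgebra $\q$ whose Levi factor has the
roots orthogonal to $\lambda$. If $\theta_Q\lambda=\lambda$, this $\q$ is
$\theta$-stable. Conversely, if $\q$ is $\theta$-stable then $\theta_Q\lambda$
is dominant, and being conjugate to $\lambda$ it equals $\lambda$.

The $\theta$-stable parabolic subalgebras of a given type form finitely many
closed $K$-orbits. So $Z$ is a finite disjoint union of closed subvarieties
$K\cdot\mathcal F$, where $\mathcal F$ is the variety of Borel subalgebras of a
$\theta$-stable $\q$. Let $i:Z\to\cB$ be the inclusion.

\begin{lemma}\label{pure}
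If $\cM$ is simple, then $i_*i^!\cM$ is a direct sum of shifts of simple
modules in $D^b_K(\cD_\lambda)$.
\end{lemma}

\begin{proof}
Let $\widetilde\cB\to\cB$ be the canonical $\sH$-torsor, and denote preimages
by a tilde. Choose $n>0$ with $n(\lambda-\rho)\in X^\star(\sH)$, and let $\sH$
act on $\widetilde\cB$ through its $n$-th power. Then $D^b_K(\cD_\lambda)$ is a
direct summand of the $(K\times\sH)$-equivariant derived category of
$\widetilde\cB$, and we work there. The object $\cM$ is the intermediate
extension of a local system with finite monodromy. The assertion passes to
direct summands, so we may add the Galois conjugates of $\cM$ and assume that it
underlies a pure Hodge module, of weight $w$ say.

Fix $\q$ and $\mathcal F$ as above, and a $\theta$-stable maximal torus in the
parabolic subgroup of $\q$. The sum of the coroots of the nilradical is a
cocharacter of $K$. It fixes $\mathcal F$ pointwise, and its inverse contracts
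an open neighbourhood $\mathcal U$ of $\mathcal F$ onto $\mathcal F$, namely the
orbit of $\mathcal F$ under the opposite unipotent radical. On
$\widetilde{\mathcal F}$ it acts through a cocharacter of $\sH$. After taking a
multiple and correcting by the action of $\sH$, we get a cocharacter of
$K\times\sH$ which fixes $\widetilde{\mathcal F}$ pointwise and defines a
contraction $r:\widetilde{\mathcal U}\to\widetilde{\mathcal F}$.

By the contraction lemma \cite[Lemma 6]{Br}, the natural map
$i_{\widetilde{\mathcal F}}^!\cM\to r_!(\cM|_{\widetilde{\mathcal U}})$ is an
isomorphism. The source has weights $\ge w$ and the target has weights $\le w$,
so both are pure. The map
$K\times\widetilde{\mathcal F}\to K\cdot\widetilde{\mathcal F}$ is smooth and
surjective, so by equivariance $i^!\cM$ is pure.

A pure complex is a direct sum of shifts of simple objects \cite{Sa}. This
holds equivariantly as well. Indeed, a bounded equivariant complex is determined
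by the complex it defines on $(\mathcal E\times\widetilde Z)/(K\times\sH)$, for
a sufficiently acyclic smooth free variety $\mathcal E$, and that complex is
again pure.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dirac}]
Write $\pi=\Gamma\cM$ with $\cM$ simple. Let $j$ be the inclusion of the
complement of $Z$, and consider the triangle
\[i_*i^!\cM\longrightarrow\cM\longrightarrow j_*j^*\cM.\]
The last term is an iterated extension of shifts of modules $j_{Q*}\gamma$ with
$\theta_Q\lambda\ne\lambda$. By Lemma \ref{vanish}, $\cH$ vanishes on it. By
Lemma \ref{pure}, the first term is
$\bigoplus_{\cN,k}\cN[-k]^{\oplus n(\cN,k)}$, where $\cN$ runs over the simple
modules supported on $Z$. Lemma \ref{derived} now gives
\begin{equation}\label{unsigned}
H_D(\pi)\cong\bigoplus_{\cN}H_D(\Gamma\cN)^{\oplus\sum_kn(\cN,k)}.
\end{equation}

Now read the same triangle in the Grothendieck group. By (L1) and (L2), the
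nonzero $\Gamma\cN$ are distinct irreducible tempered modules, while the last
term contributes only nontempered standard characters. Hence
\[M(\Gamma\cN,\pi)=\sum_k(-1)^kn(\cN,k)\qquad\text{if }\Gamma\cN\neq0,\]
and $M(\delta,\pi)=0$ for all other tempered $\delta$. If $\cN$ is the minimal
extension of $\gamma$ on $Q$ and $n(\cN,k)\neq0$, then $\gamma$ occurs in
$H^k(j_Q^!\cM)$. By (L3) all such $k$ have the same parity. So
$|M(\Gamma\cN,\pi)|=\sum_kn(\cN,k)$, and \eqref{unsigned} is the theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sum}]
By Theorems \ref{partition} and \ref{dirac}, every $\pi\in\Pi_\psi(G)$ satisfies
\[H_D(\pi)\cong\bigoplus_{p_\psi(\delta)=\pi}H_D(\delta),\]
and $\tau_\psi(\pi)=\epsilon_\psi\chi_\delta$ for each $\delta$ in this sum.
Tensor with $\tau_\psi(\pi)$ and add over $\pi$.
\end{proof}

\section{Functoriality of cohomological parameters}\label{funct}

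\begin{proof}[Proof of Theorem \ref{functor}]
By \cite[Theorem 5]{NP}, the infinitesimal characters of the cohomological
parameters of $\sG_1$ are exactly the dominant regular elements of
$\check\rho_1+\Lambda$. Any regular element of $\check\rho_1+\Lambda$ is
conjugate to one of these, since the Weyl element that makes it dominant
commutes with the pinned involution. The group $\xi(\wG_1)$ centralizes $\mu$,
and $\xi$ acts on infinitesimal characters by
$\lambda\mapsto\xi_\star\lambda+\mu$. So $\xi$ preserves cohomological
parameters if and only if $\xi_\star\lambda+\mu$ is a regular element of
$\check\rho_2+X_\star(\wT_2)$ for every regular
$\lambda\in\check\rho_1+\Lambda$.

Suppose that it does. Taking $\lambda=\check\rho_1$ gives (a). If (b) fails for
$\beta$, the equation $\langle\beta,\xi_\star\lambda+\mu\rangle=0$ has a
solution in $\check\rho_1+\Lambda$. Since $\langle\beta,\mu\rangle\ne0$, these
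solutions are Zariski dense in an affine hyperplane of $\Lambda\otimes\C$ which
misses the origin. That hyperplane spans $\Lambda\otimes\C$, which contains
$\check\rho_1$, so it lies in no root hyperplane. Hence some solution is
regular, a contradiction.

Conversely, assume (a) and (b), and let $\lambda\in\check\rho_1+\Lambda$ be
dominant and regular. Integrality follows from (a). Regularity for the roots with
$\langle\beta,\mu\rangle\ne0$ is (b). The other roots are those of the
centralizer $\hat M$ of $\mu$. By (a) they take nonzero integer values on
$\xi_\star\check\rho_1$, and we order them by the sign of this value. It follows
that the principal $\SL_2(\C)$ of $\wG_1$ maps to a principal $\SL_2(\C)$ of
$\hat M$. So the image of the sum of the simple root vectors of $\wG_1$ has a
nonzero component along each simple root of $\hat M$. Thus each simple root of
$\hat M$ pulls back to a simple root of $\wG_1$, and is positive on
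$\xi_\star\lambda$. This proves the first assertion.

Under the additional hypotheses, assume (a) and (b), and suppose that $\mu$ is
not central. The sum $\mathfrak v$ of the root spaces with
$\langle\beta,\mu\rangle\ne0$ then generates the simple Lie algebra
$[\hat\g_2,\hat\g_2]$. So a factor of $\wG_1$ of rank at least two acts
nontrivially on $\mathfrak v$. Let $\eta$ be the sum of the coroots of the
highest roots of all factors of rank at least two. Then $\eta\in\Lambda$, and
$\eta$ is the diagonal cocharacter of a homomorphism $\SL_2(\C)\to\wG_1$.

Each such factor has a root taking the value $1$ on $\eta$. So $\eta(-1)$
centralizes none of these factors, and any normal subgroup containing it
contains them all. Therefore $\eta(-1)$ acts nontrivially on $\mathfrak v$, and
$\eta$ has the weight $1$ there. This gives a root with
$\langle\beta,\mu\rangle\neq0$ and $\langle\beta,\xi_\star\Lambda\rangle=\Z$,
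contradicting (b).

Hence $\mu$ is central and $\hat M=\wG_2$. As shown above, $\xi$ then preserves
regular unipotent elements, and $\xi_\star\check\rho_1$ is conjugate to
$\check\rho_2$. So (a) says that $\mu$ is a cocharacter. In the other direction
(a) is clear and (b) is vacuous.
\end{proof}

\section{Some explicit examples}\label{examples}

\begin{example}
Let $G={\rm U}(2,2)$ and $\chi=(z/\bar z)^{1/2}$, and let $\phi$ restrict to
$2\chi\oplus2\chi^{-1}$ on $\C^\times$. Its infinitesimal character is singular.
Here $L_\R=\GL_2(\R)\times\GL_2(\R)$ acts on $V_\R=M_2(\R)$, with orbits indexed
by the rank $r=0,1,2$. The corresponding $A$-parameters restrict to
$r[2]\oplus(2-r)(\chi\oplus\chi^{-1})$ on $\C^\times\times\SL_2(\C)$, where
$[2]$ is the standard representation of $\SL_2(\C)$. The packet of $\phi$
consists of four limits of discrete series. The usual Dirac cohomology of each is
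the trivial representation of $K$. So each of the three Arthur packets has total
Dirac cohomology equal to four copies of the trivial representation.
\end{example}

\begin{example}
For a complex group, a tempered $L$-packet consists of one representation
$\delta$. So exactly one member of each Arthur packet has a tempered term in its
character formula. That member has Dirac cohomology $H_D(\delta)$, and the
others have none.
\end{example}

\begin{example}\label{rankone}
Let $\sG_1={\rm PGL}_2$ and $\sG_2=\GL_4$. For $d\geq1$ put
$\sigma_d={\rm Ind}_{\C^\times}^{W_\R}(z/\bar z)^{d/2}$, and define
$\xi(g,w)=g\otimes\sigma_2(w)$. A cohomological infinitesimal character
$\pm d/2$, with $d$ odd, goes to $(\pm d/2\pm1)$, which is regular and
half-integral. So $\xi$ preserves cohomological $A$-parameters. Yet a regular
unipotent element goes to one with Jordan blocks $(2,2)$. Thus the hypothesis on
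the rank in Theorem \ref{functor} is needed.
\end{example}

\end{document}
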